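\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title[Primitive HD$0$L problems without return words]{Primitive HD$0$L $\omega$-equivalence and periodicity problems without return words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F. Durand proved that equality and ultimate periodicity are decidable for morphic images of fixed points of primitive substitutions.
We give a short self-contained proof, in which one counting argument bounds both the position of the first difference between two such sequences and the least period of a periodic one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Some words about the method}

Let us cut the Morse sequence into blocks in two different ways:
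\begin{gather*}
011\cdot 01\cdot 0\cdot 011\cdot 0\cdot 01\cdot 011\cdot 01\cdots,\\
0110\cdot 1001\cdot 1001\cdot 0110\cdots .
\end{gather*}
Each time a short block begins, we note the part of the current long block that has already been read.
This gives the words $\epsilon$, $011$, $1$, $10$, $1$, $10$, $\epsilon$, $011,\dots$, which we call overlaps.
One passes from an overlap to the next by an equation such as $011\cdot 01=0110\cdot 1$.
These equations are the edges of a finite graph, and checking that the two lines spell the same sequence amounts to following a path in it.

Now take two sequences generated by primitive substitutions, and suppose that they first differ at a very large position $N$.
For every $L$, both can be cut into blocks of length about $L$, and the order in which the blocks come does not depend on $L$.
When $L$ is small compared with $N$, the graph of overlaps has bounded size.
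This graph determines after how many blocks the comparison fails, so it determines $N/L$ up to a constant factor.
Hence scales that are far apart have different graphs.
There are about $\log N$ such scales and boundedly many graphs, so $N$ is bounded.
The same reasoning applies when $N$ is the least period of a periodic sequence.

\subsection{The two problems}

Let $\sigma:A^*\to A^*$ and $\tau:B^*\to B^*$ be substitutions with fixed points $X=\sigma^\omega(a)$ and $Y=\tau^\omega(b)$.
Let $\phi:A^*\to C^*$ and $\psi:B^*\to C^*$ be arbitrary morphisms, possibly erasing, and set
$$
x=\phi(X),\qquad y=\psi(Y).
$$
The \emph{primitive case} is the one where $\sigma$ and $\tau$ are primitive.

\subsubsection{The HD$0$L $\omega$-equivalence problem}
One wants an algorithm answering the question:
\begin{center}
Are $x$ and $y$ the same sequence?
\end{center}
When $\phi$ and $\psi$ are the identity, K. Culik II and T. Harju \cite{CH} gave one, and J. Honkala \cite{Ho} later found a practical one for primitive substitutions.
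The primitive case with arbitrary $\phi$ and $\psi$ is a theorem of F. Durand \cite{Du12}, which we reprove as Corollary \ref{coro:equality}.
H. Zantema \cite{Za} gives a sufficient condition for equality that does not need primitivity, and reports that the general problem seems to be open.

\subsubsection{The HD$0$L periodicity problem}
Here the question is:
\begin{center}
Is $x$ ultimately periodic?
\end{center}
When $\phi$ is the identity, it was shown to be decidable in \cite{HL} and \cite{Pa}.
The primitive case is again due to Durand \cite{Du12}, and we reprove it as Theorem \ref{theo:periodicity}.
The general case was settled by Durand \cite{Du13} and by I. Mitrofanov \cite{Mi}.
The main part of \cite{Mi} is another treatment of the primitive case, by means of Rauzy schemes.

\subsubsection{More on the earlier proofs}
The proof in \cite{Du12} rests on the theory of return words developed in \cite{Du98,DHS} (see also \cite{DP}).
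It reduces $\phi$ and $\psi$ to codings, and bounds the length and the number of return words.
It then uses the finiteness of the set of return substitutions, and of the set of morphisms induced by a coding on derived sequences.
Equality is finally certified by a new primitive substitution fixing a derived sequence of both $x$ and $y$.
None of these objects or results is used below.
In particular, we never have to relate the data at one scale to the data at another: it is enough to count them.

Three ideas are borrowed.
Applying the pigeonhole principle to finite data attached to each scale is Durand's strategy.
The argument showing that a short period of a long factor is a period of the whole sequence (Lemma \ref{lemma:blocks}) is the usual one for bounding powers in primitive substitutions; see \cite{Mo,DHS}.
Graphs whose vertices record the lead of one morphism over another are classical in the study of morphisms with bounded balance \cite{CF,CH}, and overlaps are also a standard tool for tilings \cite{So}.
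The step we have not met elsewhere is to let such a graph measure the ratio $N/L$.
The resulting bound is very large, as are those of \cite{Du12}, and we make no claim of efficiency.

\subsection{Some definitions}

\subsubsection{Words and sequences}
Alphabets are finite, $\epsilon$ is the empty word and $|w|$ is the length of the word $w$.
For a word or a sequence $z=z_0z_1\cdots$ we write $z_{[i,j)}=z_i\cdots z_{j-1}$, where $j$ may be infinite, and we say that this factor \emph{occurs at position} $i$.
An integer $p\geq 1$ is a \emph{period} of $z$ if $z_n=z_{n+p}$ whenever both letters exist.
A sequence $z$ is \emph{ultimately periodic} if some tail $z_{[n,\infty)}$ has a period.

\subsubsection{Morphisms and substitutions}
For a morphism $f$ defined on $A^*$ we set $|f|=\max_{c\in A}|f(c)|$.
A \emph{substitution} is a morphism $\sigma:A^*\to A^*$.
It is \emph{primitive} if, for some $n\geq 1$, every letter occurs in every word $\sigma^n(c)$, $c\in A$.
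If moreover $\sigma(a)$ begins with $a$ and $|\sigma(a)|\geq 2$, then the words $\sigma^n(a)$ are longer and longer prefixes of a sequence $\sigma^\omega(a)$, which is fixed by $\sigma$.

In \cite{Du12} the sequence $X$ may also be given as the limit of $\sigma^n(u)$ for a word $u$.
For primitive $\sigma$ this changes nothing.
Such a limit is fixed by $\sigma$, so it equals $\sigma^\omega(a)$ with $a=X_0$.
Since the first letter of $\sigma^n(u)$ determines that of $\sigma^{n+1}(u)$, the letter $a$ is the first letter of $\sigma^{\#A}(u)$.

\section{Substitutions and overlaps}

From now on $\sigma$ and $\tau$ are primitive.
We assume that neither $\phi$ nor $\psi$ erases all letters, the problems being trivial otherwise.

\subsection{Blocks of a prescribed size}

For $n\geq 1$, let $F_n$ be the set of factors of length $2$ of $\sigma^n(a)$.
These sets increase, and $F_{n+1}$ consists of the factors of length $2$ of the words $\sigma(v)$, $v\in F_n$.
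So, at the first $n$ with $F_n=F_{n+1}$, the word $\sigma^n(a)$ contains all factors of length $2$ of $X$.
By primitivity we can then find a power of $\sigma$ under which the image of every letter contains this word.
Replacing $\sigma$ by that power does not change $X$, so we may assume that
\begin{equation}
\label{eq:two}
\text{every word $\sigma(c)$, $c\in A$, contains every factor of length $2$ of $X$.}
\end{equation}
In particular $|\sigma(c)|\geq 2$, and $\sigma(c)$ contains every letter of $A$.
We do the same for $\tau$, and set
$$
K=\max\left(|\phi|\,|\sigma|^3,\ |\psi|\,|\tau|^3\right)\geq 8 .
$$

\begin{lemma}
\label{lemma:blocks}
For every integer $L\geq 1$ there is a morphism $f:A^*\to C^*$ such that $x=f(X)$ and, for all $c\in A$,
\begin{enumerate}
\item $L<|f(c)|\leq KL$;
\item every period $p\leq L$ of $f(c)$ is a period of $x$.
\end{enumerate}
The same holds with $B$, $Y$, $y$ in place of $A$, $X$, $x$.
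\end{lemma}

\begin{proof}
As $\phi\sigma$ erases no letter, $|\phi\sigma^i|$ tends to infinity.
Let $i\geq 0$ be least with $|\phi\sigma^i|\geq L$.
Either $i=0$ or $|\phi\sigma^i|\leq|\sigma|L$, so in both cases $|\phi\sigma^i|\leq|\phi|\,|\sigma|L$.
Set $h=\phi\sigma^{i+1}$ and $f=h\sigma$.
Then $x=h(X)=f(X)$ and $|f|\leq KL$.

Every $h(c)$ has length at least $L$, because $\sigma(c)$ contains all letters.
Thus a factor of length $L+1$ of $x$ lies in $h(v)$ for some factor $v$ of length $2$ of $X$.
By \eqref{eq:two} it occurs in every $f(c)$.
This gives both $|f(c)|>L$ and (2).
\end{proof}

This is the only property of primitive substitutions that we shall use.

\subsection{The overlap graph}

For each $L\geq 1$, fix a morphism $f$ given by Lemma \ref{lemma:blocks} for $x$ and $L$, and a morphism $g$ given by it for $y$ and $KL$.
Then $x=f(X)$, $y=g(Y)$ and
\begin{equation}
\label{eq:sizes}
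L<|f(c)|\leq KL<|g(d)|\leq K^2L\qquad (c\in A,\ d\in B).
\end{equation}
Note that $f$ and $g$ vary with $L$, whereas $X$ and $Y$ do not.

The vertices of the \emph{overlap graph} $G_L$ are $\epsilon$ and the words $w$ such that $wf(c)$ is a prefix of $g(dd')$ for some $c\in A$ and $d,d'\in B$.
They all have length less than $2K^2L$.
For $c\in A$ and $v\in B\cup\{\epsilon\}$, there is an edge labelled $(c,v)$ from the vertex $w$ to the vertex $w'$ when
\begin{equation}
\label{eq:edge}
wf(c)=g(v)w' .
\end{equation}
The label of a finite or infinite path is obtained by concatenating the labels of its edges in each coordinate.

The $j$th block $g(Y_j)$ of $y$ begins at position $e_j=|g(Y_{[0,j)})|$, and by \eqref{eq:sizes}
\begin{equation}
\label{eq:e}
jKL\leq e_j\leq jK^2L .
\end{equation}
For a position $n$, define $j(n)$ by $e_{j(n)}\leq n<e_{j(n)+1}$, and let $w(n)=y_{[e_{j(n)},n)}$.
In particular $j(0)=0$ and $w(0)=\epsilon$.

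\begin{lemma}
\label{lemma:paths}
The paths of $G_L$ have the following properties.
\begin{enumerate}
\item If a path from $w$ to $w'$ has label $(U,V)$, then $wf(U)=g(V)w'$.
If an infinite path from $w$ has label $(X,Y_{[j,\infty)})$, then $wx=y_{[e_j,\infty)}$.
\item Let $n\geq 0$ and $n_i=n+|f(X_{[0,i)})|$.
If $k\geq 0$ and $f(X_{[0,k+1)})$ occurs in $y$ at position $n$, then there is a path from $w(n)$ with label $(X_{[0,k)},Y_{[j(n),j(n_k))})$.
If $x=y_{[n,\infty)}$, then there is an infinite path with label $(X,Y_{[j(n),\infty)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from \eqref{eq:edge} by induction on the length of the path.
For an infinite path, it shows that every $g(Y_{[j,j')})$ is a prefix of $wx$.

(2) Let $0\leq i\leq k$ and $j=j(n_i)$.
The word $f(X_i)$ occurs in $y$ at position $n_i$ and is shorter than $g(Y_{j+1})$.
So $w(n_i)f(X_i)$ is a proper prefix of $g(Y_jY_{j+1})$.
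Hence $w(n_i)$ is a vertex and $v_i=Y_{[j,j(n_{i+1}))}$ has length at most $1$.
Since
$$
w(n_i)f(X_i)=y_{[e_j,n_{i+1})}=g(v_i)w(n_{i+1}),
$$
the vertices $w(n_0),\dots,w(n_k)$ form the required path.
If $x=y_{[n,\infty)}$, this construction goes on for ever and $j(n_k)$ tends to infinity.
\end{proof}

\subsection{Counting the scales}

We define three computable integers:
$$
Q=1+2K^2\,\#A\,(\#B)^2,\qquad T=Q\,2^{Q^2\,\#A\,(\#B+1)},\qquad R=2K^2(3K)^T .
$$
Two overlap graphs are \emph{isomorphic} if some bijection between their vertices fixes $\epsilon$ and carries the edges of one onto those of the other, keeping the labels.
The overlap graphs with at most $Q$ vertices fall into at most $T$ isomorphism classes.

\begin{lemma}
\label{lemma:count}
Let $N\geq 0$ be an integer.
Suppose that, for every $L\geq 1$ with $2K^2L\leq N$,
\begin{enumerate}
\item $x$ has no period $p\leq L$, and
\item there is an integer $m$, depending only on the isomorphism class of $G_L$, such that
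$mKL\leq N<(m+2)K^2L$.
\end{enumerate}
Then $N<R$.
\end{lemma}

\begin{proof}
Let $2K^2L\leq N$.
By (1) and Lemma \ref{lemma:blocks}, no $f(c)$ has a period $p\leq L$.
So two occurrences of $f(c)$ in any word are more than $L$ apart.
Hence $f(c)$ occurs at most $2K^2$ times in each $g(dd')$, and $G_L$ has at most $Q$ vertices.

If $N\geq R$, this applies to the $T+1$ scales $1,3K,\dots,(3K)^T$.
Two of them, say $L$ and $L'\geq 3KL$, have isomorphic graphs, and thus the same $m$.
From $2K^2L\leq N<(m+2)K^2L$ we get $m\geq 1$.
Therefore
$$
3mK^2L\leq mKL'\leq N<(m+2)K^2L\leq 3mK^2L,
$$
which is absurd.
\end{proof}

\section{HD$0$L $\omega$-equivalence problem}

\begin{theo}
\label{theo:equality}
The following are equivalent:
\begin{enumerate}
\item $x=y$;
\item $x_{[0,R)}=y_{[0,R)}$.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose $x\neq y$, and let $N$ be the length of their longest common prefix.
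We have to show that $N<R$.
Let $2K^2L\leq N$; we check the two hypotheses of Lemma \ref{lemma:count}.

By \eqref{eq:sizes}, the word $g(Y_0)$ is a common prefix of $x$ and $y$ and is longer than $L$.
A period $p\leq L$ of $x$ would be a period of $g(Y_0)$, hence of $y$ by Lemma \ref{lemma:blocks}.
Then $x$ and $y$, which have the same first $p$ letters, would be equal.
So $x$ has no such period.

Consider the integers $j$ such that some path from $\epsilon$ has a label of the form $(X_{[0,k)},Y_{[0,j)})$.
The empty path gives $j=0$.
For each such $j$, Lemma \ref{lemma:paths}(1) shows that $g(Y_{[0,j)})$ is a prefix of $x$, so $e_j\leq N$.
Thus there is a largest one, $m$.
It depends only on the isomorphism class of $G_L$, and $mKL\leq N$ by \eqref{eq:e}.

For the other inequality, let $k\geq 0$ be largest such that $f(X_{[0,k+1)})$ is a prefix of $y$.
It exists because $|f(X_0)|\leq N$ and $x\neq y$.
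Put $n_k=|f(X_{[0,k)})|$.
Lemma \ref{lemma:paths}(2), with $n=0$, gives $j(n_k)\leq m$, that is, $n_k<e_{m+1}$.
By the choice of $k$,
\[
N<|f(X_{[0,k+2)})|\leq n_k+2KL<(m+1)K^2L+2KL\leq (m+2)K^2L. \qedhere
\]
\end{proof}

\begin{coro}[Durand \cite{Du12}]
\label{coro:equality}
There is an algorithm which, given primitive substitutions $\sigma,\tau$ with fixed points $\sigma^\omega(a),\tau^\omega(b)$ and morphisms $\phi,\psi$, decides whether $\phi(\sigma^\omega(a))=\psi(\tau^\omega(b))$.
\end{coro}

\begin{proof}
Compute $R$ and compare the first $R$ letters of the two sequences.
\end{proof}

\section{Periodicity of HD$0$L sequences}

We now compare $x$ with itself.
That is, we take $(\tau,b,\psi)=(\sigma,a,\phi)$, so that $Y=X$ and $y=x$, and we define $K$, $R$ and $G_L$ from these data.

\begin{prop}
\label{prop:period}
The following are equivalent:
\begin{enumerate}
\item $x$ is ultimately periodic;
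\item the word $x_{[0,KR)}$ has a period $p<R$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (2), and apply Lemma \ref{lemma:blocks} with $L=R$.
The word $f(X_0)$ is a prefix of $x_{[0,KR)}$, so it has period $p$, and so does $x$.

Assume now that a tail of $x$ has a period $q$, and apply Lemma \ref{lemma:blocks} with $L=q$.
This tail contains a word $f(c)$, so $q$ is a period of $x$.
Let $N$ be the least period of $x$.
It suffices to show that $N<R$.
Let $2K^2L\leq N$.
As $L<N$, the first hypothesis of Lemma \ref{lemma:count} holds.

Consider the integers $j\geq 1$ such that $G_L$ has an infinite path with label $(X,Y_{[j,\infty)})$.
Since $x=y_{[N,\infty)}$ and $N\geq e_1$, Lemma \ref{lemma:paths}(2) shows that $j(N)$ is one of them.
Let $m$ be the least one.
It depends only on the isomorphism class of $G_L$, and
$$
mKL\leq e_m\leq e_{j(N)}\leq N .
$$
Let $w$ be the first vertex of an infinite path with label $(X,Y_{[m,\infty)})$.
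By Lemma \ref{lemma:paths}(1) we have $wx=x_{[e_m,\infty)}$.
So the positive integer $e_m+|w|$ is a period of $x$, and
$$
N\leq e_m+|w|<(m+2)K^2L .
$$
Lemma \ref{lemma:count} now gives $N<R$.
\end{proof}

\begin{theo}[Durand \cite{Du12}]
\label{theo:periodicity}
There is an algorithm which, given a primitive substitution $\sigma$ with fixed point $\sigma^\omega(a)$ and a morphism $\phi$, decides whether $\phi(\sigma^\omega(a))$ is ultimately periodic.
\end{theo}

\begin{proof}
Compute $K$, $R$ and the first $KR$ letters of the sequence, and test condition (2) of Proposition \ref{prop:period}.
\end{proof}

\end{document}
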